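\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{Z}_{\geq 0}}
\def\TT{\mathcal{T}}
\def\UU{\mathcal{U}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\hT{\widehat{\TT}}
\def\hU{\widehat{\UU}}

\begin{document}

\title{Triangular bases for polynomial exchange relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}
\label{sec:intro}

Cluster algebras were conceived as a combinatorial model for dual canonical bases, and one would like to know how far bases of this kind extend into the cluster world.
Berenstein and Zelevinsky \cite{bz-triangular} produced one in every acyclic quantum cluster algebra by means of Lusztig's Lemma \cite{lusztig}.
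Qin \cite{qin-triangular} singled out the properties that such a \emph{common triangular basis} should have in all seeds at once, and he established them in many Lie-theoretic cases \cite{qin-triangular,qin-dual}.
Recently Fei and Liu \cite{fei-liu} constructed this basis whenever the exchange matrix has a reddening sequence.

These results all concern binomial exchange relations.
Chekhov and Shapiro \cite{chekhov-shapiro} allowed polynomials of any degree, and quantum versions were introduced in \cite{nakanishi,bcdx-analogue}.
Bar-invariant bases of the resulting algebras have been found in special cases, for example in \cite{bcdx-kronecker}.

In this paper we solve the existence problem for all polynomial exchange relations, under the same reddening hypothesis.
The answer involves a condition with no binomial counterpart: a common triangular basis exists if and only if the coefficients of the exchange polynomials obey an explicit degree bound.
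We also show that, with or without this bound, there is a bar-invariant basis that is independent of the seed and contains all cluster monomials.
Our main tool is a form of Lusztig's Lemma in which the standard basis is replaced by multiplication by one power series.

We now fix the terminology, which extends that of \cite{bz-advances}.
Let $A$ be an integral domain, and put
$$R=A[v,v^{-1}],\qquad \OO=A[[v]],\qquad K=A((v)).$$
The bar-involution of $R$ is $A$-linear and inverts $v$.
For $h\in R$, we write $\deg h$ for the highest exponent of $v$ in $h$, with $\deg 0=-\infty$.
A \emph{quantum seed} consists of the following data:
\begin{itemize}
\item
An $m\times n$ integer matrix $\tilde B=(b_{ij})$, $m \geq n$, with columns $b_1,\dots,b_n$.
\item
Positive integers $d_1,\dots,d_n$ and a skew-symmetric integer form $\Lambda$ on $\ZZ^m$ such that
\begin{equation}
\label{eq:compatible}
\Lambda(b_j,e_i)=\delta_{ij}d_j \qquad (i\in[1,m],\ j\in[1,n]).
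\end{equation}
\item
For each $k\in[1,n]$, an \emph{exchange polynomial} $P_k(z)=\sum_{s=0}^{r_k}h_{k,s}z^s$ of degree $r_k\geq1$.
Its coefficients $h_{k,s}\in R$ are bar-invariant, and $h_{k,0}=h_{k,r_k}=1$.
\item
The quantum torus $\TT$, with $R$-basis $\{X^a: a\in\ZZ^m\}$ and product $X^aX^c=v^{\Lambda(a,c)}X^{a+c}$.
We put $X_i=X^{e_i}$.
\end{itemize}
The indices $i>n$ are \emph{frozen}, and the others are \emph{mutable}.
We call $X^a$ a \emph{cluster monomial} if $a_i\geq0$ for all mutable $i$.
The torus $\TT$ is an Ore domain, and $\FF$ denotes its skew-field of fractions.

For $k\in[1,n]$, let $\lambda_k$ be the linear involution of $\ZZ^m$ that fixes $e_i$ for $i\neq k$ and sends $e_k$ to $-e_k+r_k[-b_k]_+$.
Here $[x]_+=\max(x,0)$, taken componentwise.
The \emph{mutation} $\mu_k$ replaces $X_k$ by
\begin{equation}
\label{eq:exchange}
X'_k=\sum_{s=0}^{r_k}h_{k,s}X^{\lambda_k(e_k)+sb_k}.
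\end{equation}
It replaces $P_k(z)$ by $z^{r_k}P_k(z^{-1})$ and keeps the other exchange polynomials.
The new form is $\Lambda'(a,c)=\Lambda(\lambda_ka,\lambda_kc)$, and the new columns are determined by
\begin{equation}
\label{eq:new-columns}
\lambda_k(b'_k)=-b_k,\qquad \lambda_k(b'_j)=b_j+r_k[b_{kj}]_+b_k\quad(j\neq k).
\end{equation}
Formula \eqref{eq:new-columns} says that the matrix $\tilde B^\circ$ with columns $r_jb_j$ undergoes ordinary matrix mutation.
In particular, \eqref{eq:compatible} is preserved \cite[Section~3]{bz-advances}.
When all $r_k=1$, we recover the quantum seeds of \cite{bz-advances}.

Iterated mutation attaches a seed to each vertex $t$ of the $n$-regular tree, with torus $\TT_t\subset\FF$.
The \emph{upper quantum cluster algebra} is $\UU=\bigcap_t\TT_t$.
We first need the Laurent phenomenon in this generality.

\begin{theorem}
\label{th:laurent}
For every $t$, we have $\UU=\bigcap_{k}(\TT_t\cap\TT_{\mu_kt})$.
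In particular, all cluster monomials of all seeds belong to $\UU$.
\end{theorem}

For $A=\ZZ$ and palindromic $P_k$, see \cite{bcdx-laurent}, where the equality is obtained under a coprimality condition.

Write $c\preceq a$ if $c\in a+\tilde B\,\NN^n$.
This is a partial order with finite intervals, since $\tilde B$ is injective by \eqref{eq:compatible}.
Let $\hT$ be the ring of series $\sum f_cX^c$, with $f_c\in K$, whose support is bounded above by a finite set.
Such a series is \emph{pointed at $a$} if it has the form $X^a+\sum_{c\prec a}f_cX^c$.
We write $f\equiv g$ if all coefficients of $f-g$ lie in $v\OO$.

A \emph{tropical point} is a family $a=(a^t)$ of vectors in $\ZZ^m$, one for each seed, such that $a^{\mu_kt}=\phi_k(a^t)$.
Here $\phi_k$ is formed in the seed $t$:
\begin{equation}
\label{eq:phi}
\phi_k(a)=\lambda_k(a)+r_k[a_k]_+b_k .
\end{equation}
When a seed $t$ is fixed, we identify $a$ with $a^t$.
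A \emph{common triangular basis} is an $R$-basis $\{C_a\}$ of $\UU$, indexed by tropical points, such that in every seed
\begin{align}
\label{eq:C1}
&\text{$C_a$ is pointed at $a$, and its coefficients are bar-invariant;}\\
\label{eq:C2}
&v^{-\Lambda(a,e_i)}C_aX_i\in C_{a+e_i}+\sum_{c\prec a+e_i}vA[v]\,C_c\qquad(i\in[1,n]).
\end{align}
Up to the bar-involution, this is the definition in \cite{qin-triangular}.
We omit the requirement that cluster monomials belong to the basis, since it will turn out to be automatic.

We assume from now on, except in Theorem~\ref{th:laurent}, that the seeds are \emph{injective-reachable}.
This means that the ordinary exchange matrix $(r_jb_{ij})_{i,j\in[1,n]}$ has a reddening sequence, as every acyclic matrix does.
Each seed $t$ then has a companion seed $t[1]$ in which, for every $a\in\ZZ^m$, exactly one Laurent monomial $I^a$ is pointed at $a$ with respect to $t$ (Section~\ref{sec:degrees}).
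There is a unique series
\begin{equation}
\label{eq:S}
S=1+\sum_{0\neq p\in\NN^n}S_pX^{\tilde Bp}\in\hT
\quad\text{with}\quad SI^a=X^aS\quad(a\in\ZZ^m)
\end{equation}
(Lemma~\ref{lem:S}).
Finally, we call the exchange polynomials \emph{tempered} if
\begin{equation}
\label{eq:tempered}
\deg h_{k,s}<d_k\min(s,r_k-s)\qquad(k\in[1,n],\ 0<s<r_k).
\end{equation}
Equivalently, the roots of $P_k$ have $v$-adic valuation strictly between $-d_k$ and $d_k$.
This condition is invariant under mutation.

Our main result is the following.

\begin{theorem}
\label{th:main}
In the injective-reachable case, $\UU$ has a common triangular basis if and only if the exchange polynomials are tempered.
When it exists, this basis is unique and contains all cluster monomials.
In any seed, $C_a$ is the only element of $\hT$ that has bar-invariant coefficients in $R$ and satisfies
\begin{equation}
\label{eq:characterization}
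S\,C_a\equiv X^a .
\end{equation}
\end{theorem}

Independent variables are tempered coefficients, because they have degree $0$ in $v$.
So Theorem~\ref{th:main} applies to the \emph{universal} seed, in which the $h_{k,s}$ with $0<s<r_k$ are indeterminates adjoined to $A$.

\begin{theorem}
\label{th:universal}
In the injective-reachable case, let the exchange polynomials be arbitrary.
Then the common triangular basis of the universal seed specializes to an $R$-basis of $\UU$.
This basis satisfies \eqref{eq:C1} in every seed and contains all cluster monomials.
In particular, $\UU$ is free over $R$, and its formation commutes with specialization of the $h_{k,s}$.
\end{theorem}

For tempered coefficients that involve $v$, the two bases need not agree (Section~\ref{sec:example}).
Thus Theorem~\ref{th:main} is not obtained by specializing its universal case.

\begin{remark}
The shape of \eqref{eq:exchange} is dictated by quasi-commutation.
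Suppose that $\Lambda$ is nondegenerate and that a Laurent polynomial quasi-commutes with all $X_i$, $i\neq k$.
Then the differences of its exponents are $\Lambda$-orthogonal to all $e_i$, $i\neq k$, and so are proportional to $b_k$.
\end{remark}

\begin{remark}
When all $r_k=1$, condition \eqref{eq:tempered} is empty.
Theorem~\ref{th:main} is then due to Fei and Liu \cite{fei-liu}, and we claim only a different proof.
Up to conventions, the limits of standard monomials used in \cite{fei-liu} are our series $S^{-1}X^a$.
As in that paper, we correct formal series first and prove their finiteness afterwards.
The idea of bounding expansions by comparing $t$ with $t[1]$ is due to Qin \cite{qin-tropical}.

The series $S$ is the analogue of the quantum Donaldson--Thomas series \cite{ks,keller}.
Multiplying by it was suggested to us by the formula of C\'ordova, Gaiotto and Shao for Schur indices of line defects \cite{cgs}.
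The description of mutations by conjugation goes back to \cite{fg}, and to \cite{nakanishi} for higher degrees.

We do not prove any positivity statement, and the frozen variables are inverted throughout.
Whether the basis is compatible with arbitrary non-inverted frozen variables is left open here, as it is in \cite{fei-liu}.
\end{remark}

The paper is arranged as follows.
Section~\ref{sec:laurent} studies one mutation and proves Theorem~\ref{th:laurent}.
Section~\ref{sec:degrees} collects the tropical facts that we need.
Theorem~\ref{th:main} is proved in Sections~\ref{sec:families}--\ref{sec:triangularity}, and Theorem~\ref{th:universal} at the end of Section~\ref{sec:triangularity}.
Section~\ref{sec:example} treats an example of affine type.

\section{Proof of Theorem~\ref{th:laurent}}
\label{sec:laurent}

For $p\in\ZZ^n$ and $a\in\ZZ^m$, put $\langle p,a\rangle=\sum_{j \leq n} d_jp_ja_j$.
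By \eqref{eq:compatible},
\begin{equation}
\label{eq:Y-X}
X^{\tilde Bp}X^a=v^{\langle p,a\rangle}X^{a+\tilde Bp},\qquad
X^aX^{\tilde Bp}=v^{-\langle p,a\rangle}X^{a+\tilde Bp}.
\end{equation}

Fix a seed $t$ and an index $k$.
We often drop $k$ from $b_k,r_k,P_k,h_{k,s},\lambda_k,\phi_k$, and we put $u=v^{d_k}$ and $Y=Y_k=X^b$.
Primes refer to the seed $t'=\mu_kt$.
Note that $b_{kk}=0$, and that $X^aF(Y)=F(u^{-2a_k}Y)X^a$ for any series $F$.

Let $E=E_k=\sum_{s\geq0}\epsilon_sY^s$ be defined by $\epsilon_0=1$ and $E(u^2Y)=P(uY)E(Y)$.
Explicitly,
\begin{equation}
\label{eq:epsilon}
(u^{2s}-1)\epsilon_s=\sum_{i=1}^{\min(r,s)}h_iu^i\epsilon_{s-i}\qquad(s\geq1),
\end{equation}
and this determines $\epsilon_s\in K$.
For $a\in\ZZ^m$, set
$$
M_a=\begin{cases}
X^a&\text{if $a_k\geq0$,}\\
P(uY)P(u^3Y)\cdots P(u^{2\ell-1}Y)\,X^a&\text{if $a_k=-\ell<0$.}
\end{cases}
$$
In the second case, the coefficient of $X^{a+sb}$ is that of $z^s$ in $\prod_{j=1}^\ell P(u^{2j-1-\ell}z)$.
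Hence $M_a$ is always pointed at $a$ and has bar-invariant coefficients.

\begin{lemma}
\label{lem:rank-one}
\begin{enumerate}
\item
The new variables generate a quantum torus with form $\Lambda'$, and $(X')^a=E^{-1}X^{\lambda a}E$ in $\hT$.
\item
We have $M_a=M'_{\phi(a)}$ for all $a$.
\item
The $M_a$ form an $R$-basis of $\UU_k=\TT\cap\TT'$.
\item
We have $EM_a=\sum_{s\geq0}\epsilon_su^{s|a_k|}X^{a+sb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional equation for $E$ gives
\begin{equation}
\label{eq:conjugation}
E^{-1}X^aE=
\begin{cases}
M_a&\text{if $a_k\leq0$,}\\
\prod_{j=1}^{\ell}P(u^{1-2j}Y)^{-1}X^a&\text{if $a_k=\ell>0$.}
\end{cases}
\end{equation}
Each of these series is a rational function of $Y$ times a monomial, so it may be regarded as an element of $\FF$.
The series $E^{-1}X^{\lambda a}E$ are linearly independent and multiply according to $\Lambda'$.
For $a=e_i$ they give $X_i$ if $i\neq k$, and $X'_k$ if $i=k$.
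This proves (1).
Part (4) follows from \eqref{eq:Y-X}, together with the equality $EM_a=X^aE$ for $a_k\leq0$.

If $a_k\leq0$, then $M_a=(X')^{\lambda a}=M'_{\phi(a)}$.
Suppose that $a_k=\ell>0$.
Then $\phi(a)_k=-\ell$ and $\lambda\phi(a)=a+r\ell b$.
We have $Y'=Y^{-1}$ and $P'(u^{2j-1}Y')=(u^{2j-1}Y^{-1})^rP(u^{1-2j}Y)$.
So \eqref{eq:conjugation} gives
$$M'_{\phi(a)}=u^{r\ell^2}Y^{-r\ell}X^{a+r\ell b}=X^a .$$
This proves (2).
Taking $a=e_k$ shows that $\mu_k$ is an involution.

Both $\TT$ and $\TT'$ are graded by $\ZZ^m/\ZZ b$, inside the graded ring spanned by products of monomials with rational functions of $Y$.
In the degree of $a$, their components are $R[Y^{\pm1}]X^a$ and $R[Y^{\pm1}]E^{-1}X^aE$.
By \eqref{eq:conjugation}, one of these contains the other, and the smaller one is $R[Y^{\pm1}]M_a$.
Since $Y^sM_a$ is a power of $v$ times $M_{a+sb}$, part (3) follows.
\end{proof}

We call the cosets $a+\ZZ b$ \emph{rows}, and we order the rows by the images of the $b_j$, $j\neq k$, in the same way as for $\preceq$.
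Let $\hT_k\supset\hT$ be the ring of series over $K$ with two properties:
the occupied rows are bounded above by finitely many rows, and the support in each row is bounded above.
Let $\hU_k\subset\hT_k$ be the subring of series in which every row is a \emph{finite} $K$-linear combination of the $M_a$.
A Laurent polynomial over $R$ lies in $\hU_k$ if and only if it lies in $\UU_k$.

By \eqref{eq:new-columns}, the map $\phi$ induces an order-preserving bijection between the rows of $t$ and those of $t'$.
So Lemma~\ref{lem:rank-one}(2) identifies the rings $\hU_k$ of $t$ and of $t'$.
We use this identification throughout.

\begin{lemma}
\label{lem:top-row}
Suppose that $z\in\hU_k$ is pointed at $a$ in $t$, and at $\phi(a)$ in $t'$.
Then $z-M_a$ is supported in rows strictly below the row of $a$.
\end{lemma}

\begin{proof}
The part of $z$ in the row of $a$ is a finite sum
$$\sum_sf_sM_{a+sb}=\sum_sf_sM'_{\phi(a)-sb'}.$$
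The condition in $t$ gives $f_0=1$ and $f_s=0$ for $s<0$.
The condition in $t'$ gives $f_s=0$ for $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:laurent}]
It suffices to show that $\bigcap_k\UU_k(t)$ does not change when $t$ is replaced by $t'=\mu_jt$.
The ring $\UU_j$ is the same for both seeds.
So let $z\in\UU_j$ and $k\neq j$.
We must show that $z\in\UU_k(t)$ if and only if $z\in\UU_k(t')$.
Since $b'_{kj}=-b_{kj}$, we may assume that $b_{kj}\geq0$, and hence that $b_{jk}\leq0$.

Then $\lambda_j(b'_k)=b_k$, and $\lambda_j$ preserves $k$th coordinates.
Hence the isomorphism $\TT'\to\TT$ given by $(X')^a\mapsto X^{\lambda_ja}$ carries $\UU_k(t')$ onto $\UU_k(t)$.
By Lemma~\ref{lem:rank-one}(1), it sends $z$ to $E_jzE_j^{-1}$.
Since $b_{kj}\geq0$, every power series in $Y_j$ lies in $\hU_k$, and so $E_j$ is a unit of $\hU_k$.
Therefore the Laurent polynomial $E_jzE_j^{-1}$ lies in $\UU_k(t)$ if and only if $z$ does.
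\end{proof}

\section{Degrees of cluster monomials}
\label{sec:degrees}

Let $x_{j;\tau}$ be the cluster variables of the ordinary commutative cluster algebra with extended exchange matrices $\tilde B^\circ_\tau$.
We use the following known facts.
They follow from \cite{fz4} and \cite[Proposition~4.2]{nz}, given the sign-coherence theorem \cite[Corollary~5.5]{ghkk}.
\begin{itemize}
\item[(F1)]
In any seed $t$, the variable $x_{j;\tau}$ is a monomial $x^g$ times a polynomial in the $x^{r_ib_i}$ with constant term $1$.
Let $G=G_{t,\tau}\in GL_m(\ZZ)$ send $e_j$ to $g$ and fix the frozen $e_i$.
Then $G\tilde B^\circ_\tau=\tilde B^\circ_t\,\mathsf C$ for a matrix $\mathsf C\in GL_n(\ZZ)$.
The nonzero entries of the $k$th column of $\mathsf C$ have a common sign $\varepsilon$, and
$$G_{t,\mu_k\tau}(e_k)=G_{t,\tau}\bigl(-e_k+r_k[-\varepsilon b_{k;\tau}]_+\bigr).$$
\item[(F2)]
If the mutable entries of $w\in\ZZ^m$ are nonnegative, then $t\mapsto G_{t,\tau}w$ is a tropical point.
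\end{itemize}
The frozen coordinates in (F2) are covered by regarding $\tilde B^\circ$ as part of a larger square skew-symmetrizable matrix.

\begin{lemma}
\label{lem:pointed}
Let $G=G_{t,\tau}$.
Every Laurent monomial $X_\tau^w$ expands in $\hT_t$ as a series pointed at $Gw$, and $\Lambda_\tau(w,w')=\Lambda_t(Gw,Gw')$.
\end{lemma}

\begin{proof}
The variables $X_{j;\tau}$ lie in $\TT_t$ by Theorem~\ref{th:laurent}.
It is enough to show that each is pointed at $Ge_j$.
Indeed, they are then invertible in $\hT_t$, and the leading terms of their commutation relations give the equality of forms.

We use induction on the distance from $t$ to $\tau$.
By (F1), $G_{t,\mu_k\tau}$ is $G$ composed with either $\lambda_k$ or $a\mapsto\lambda_ka+r_ka_kb_{k;\tau}$.
So \eqref{eq:new-columns} shows inductively that $Gb_{k;\tau}=\tilde B_tp$ for an \emph{integer} vector $p$.
By (F1), $p$ is nonzero and has sign $\varepsilon$.
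Hence the exchange relation \eqref{eq:exchange} in the seed $\tau$ has a single dominant term in $\hT_t$.
It is the term $s=0$ if $\varepsilon>0$, and the term $s=r_k$ if $\varepsilon<0$.
Its coefficient is $1$, and its degree is $G_{t,\mu_k\tau}(e_k)$.
\end{proof}

Injective-reachability says that, for some seeds $t$ and $t[1]$ and some permutation $\sigma$ of $[1,n]$,
\begin{equation}
\label{eq:injective}
G_{t,t[1]}\,e_{\sigma(i)}\in -e_i+\sum_{j>n}\ZZ e_j\qquad(i\in[1,n]).
\end{equation}
Extend $t\mapsto t[1]$ to a bijection of the tree by the rule $(\mu_kt)[1]=\mu_{\sigma(k)}(t[1])$.
Then \eqref{eq:injective} holds for every $t$ (compare \cite{muller,qin-triangular}).

To see this, pass from $t$ to $\mu_kt$.
For $i\neq k$, use (F2).
For $i=k$, note that \eqref{eq:compatible} and the equality of forms in Lemma~\ref{lem:pointed} force $\mathsf C$ to be minus the permutation matrix corresponding to $\sigma$.
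By (F1), the new variable has degree $e_k-r_k[b_k]_+$ in $t$, up to frozen coordinates.
The map $\phi_k$ takes this vector to $-e_k$, again up to frozen coordinates.

With $G=G_{t,t[1]}$, we put $I^a=X_{t[1]}^{G^{-1}a}\in\hT_t$.
This series is pointed at $a$, and $I^aI^c=v^{\Lambda(a,c)}I^{a+c}$.
It is a cluster monomial when $a_i\leq0$ for all mutable $i$.

\begin{lemma}
\label{lem:bound}
Let $\tau=t[1]$ and $G=G_{t,\tau}$, and let $a$ be a tropical point.
Suppose that $a^t=c+\tilde B_tp$ with $p\in\NN^n$, and that $a^\tau\preceq c'$.
Then
$$d_ip_i\leq\Lambda_t(Gc'-c,e_i)\qquad(i\in[1,n]).$$
\end{lemma}

\begin{proof}
In every seed, put $\ell_j=\Lambda(a,e_j)$.
Under $\mu_k$, the numbers $\ell_j$ with $j\neq k$ do not change.
Since $\sum_jb_{jk}\ell_j=-d_ka_k$, formula \eqref{eq:phi} gives
$$\ell_k+\ell'_k=\min\Bigl(\sum_jr_k[b_{jk}]_+\ell_j,\ \sum_jr_k[-b_{jk}]_+\ell_j\Bigr).$$
Substitute $x_{j;t}=\xi_j\eta^{\ell_{j;t}}$, where the $\xi_j$ are generic positive reals and $\eta$ is a variable.
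The exchange relations involve no subtraction, so $x_{j;\tau}$ has order $\ell_{j;\tau}$ at $\eta=0$.
This order is also the minimum of $\Lambda_t(a^t,e)$ over the exponents $e$ of the Laurent polynomial $x_{j;\tau}$.
Hence $\ell_{j;\tau}\leq\Lambda_t(a^t,Ge_j)$, with equality for frozen $j$.

Put $w=G^{-1}(-e_i)$, a vector whose mutable entries are nonnegative.
Using \eqref{eq:compatible} in both seeds, we obtain
\begin{align*}
\Lambda_t(Gc',-e_i)&=\Lambda_\tau(c',w)\leq\Lambda_\tau(a^\tau,w)\\
&\leq\Lambda_t(a^t,-e_i)=-\Lambda_t(c,e_i)-d_ip_i . \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{th:main}-I. Compatible families}
\label{sec:families}

A \emph{compatible family} is a collection $z=(z_t)$ of series $z_t\in\hT_t$ such that, for all $t$ and $k$, the series $z_t$ and $z_{\mu_kt}$ are the same element of $\hU_k$.
Such families form a $K$-algebra $\hU$ containing $\UU$.
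We say that $z$ is \emph{pointed} at a tropical point $a$ if each $z_t$ is pointed at $a^t$.
Cluster monomials are pointed in this sense, by Lemma~\ref{lem:pointed} and (F2).

The next result does not assume \eqref{eq:tempered}.
It extends a theorem of Qin \cite{qin-tropical} from Laurent polynomials to formal series.

\begin{proposition}
\label{pr:families}
Suppose that for each tropical point $a$ we are given a compatible family $Z_a$ that is pointed at $a$ and has coefficients in $R$.
Then the $Z_a$ belong to $\UU$, form an $R$-basis of $\UU$, and include all cluster monomials.
\end{proposition}

\begin{proof}
\emph{Step 1. Expansions do not depend on the seed.}
Let $z\in\hU$.
In a seed $t$, there is a unique expansion $z_t=\sum_af_a^t(Z_a)_t$ in $\hT_t$.
If $f_a^t\neq0$, then $a^t$ lies below some exponent of $z_t$.

Fix $k$.
By Lemma~\ref{lem:top-row}, $Z_a$ equals $M_a$ plus terms in lower rows.
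Working down row by row, we can therefore write $z=\sum_af_aZ_a$ in $\hU_k$, with finitely many nonzero $f_a$ in each row.
We claim that $f_a=f_a^t$.
Otherwise, among the $a$ with $f_a\neq f_a^t$, choose a maximal row, and then the maximal $a$ in that row.
The coefficient of $X^a$ in $\sum_c(f_c-f_c^t)Z_c=0$ is then $f_a-f_a^t$, a contradiction.
The same argument applies in $\mu_kt$.
Thus $f_a^t=f_a$ is independent of $t$.

\emph{Step 2. Expansions are finite.}
Let $\tau=t[1]$ and $G=G_{t,\tau}$.
The supports of $z_t$ and $z_\tau$ are bounded above by finite sets.
By Step~1 and Lemma~\ref{lem:bound}, only finitely many $f_a$ are nonzero.

\emph{Step 3. Cluster monomials.}
Let $z=X_\tau^w$ be a cluster monomial, and choose $t$ with $\tau=t[1]$.
Apply Lemma~\ref{lem:bound} with $c'=w$ and $c=Gw$.
It shows that $f_a=0$ unless $a^t=Gw$.
Hence $z$ is one of the $Z_a$.

\emph{Step 4. Each $Z_a$ is a Laurent polynomial.}
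Put $w=-N(e_1+\cdots+e_n)$ and $z=Z_aI^w$.
The support of $z$ lies below $c=a^t+w$ in $t$, and below $c'=a^\tau+G^{-1}w$ in $\tau=t[1]$.
The vector $Gc'-c=Ga^\tau-a^t$ does not depend on $N$.
By Lemma~\ref{lem:bound}, $z$ is a combination of the families $Z_{a+w+\tilde Bp}$, where $p$ ranges over a finite set independent of $N$.

For large $N$, all the vectors $a+w+\tilde Bp$ have nonpositive mutable entries.
By Step~3, the corresponding families are monomials of the seed $\tau$.
So is $I^w$, and hence $(Z_a)_\tau$ is a Laurent polynomial.
A Laurent polynomial in $\hU_k$ is a finite combination of the $M_c$, so it is also Laurent in the adjacent seed.
By induction along the tree, $Z_a\in\UU$.

Finally, let $z\in\UU$.
Its coefficients $f_a$ lie in $R$, because the expansion is unitriangular.
Together with Step~2, this shows that the $Z_a$ form an $R$-basis.
\end{proof}

\section{Proof of Theorem~\ref{th:main}-II. The series $S$}
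\label{sec:S}

In this section the exchange polynomials are still arbitrary.
For $p\in\NN^n$, put $|p|=\sum_j p_j$.

\begin{lemma}
\label{lem:S}
There is a unique series $S$ satisfying \eqref{eq:S}.
\end{lemma}

\begin{proof}
Let $N\geq1$.
Suppose that we have found $S^{(N)}$, with constant term $1$, such that for all $a$
$$J^a:=S^{(N)}I^a(S^{(N)})^{-1}=X^a+\sum_{|p|\geq N}\alpha_p(a)X^{a+\tilde Bp}.$$
We may start with $S^{(1)}=1$.
For $|p|=N$, compare the coefficients of $X^{a+c+\tilde Bp}$ in $J^aJ^c=v^{2\Lambda(a,c)}J^cJ^a$.
By \eqref{eq:Y-X}, this gives
$$\alpha_p(a)\bigl(v^{\langle p,c\rangle}-v^{-\langle p,c\rangle}\bigr)=\alpha_p(c)\bigl(v^{\langle p,a\rangle}-v^{-\langle p,a\rangle}\bigr).$$
Take $c=e_i$ with $p_i>0$.
The factor on the left is then a unit of $K$.
So $\alpha_p(a)=\beta_p(v^{\langle p,a\rangle}-v^{-\langle p,a\rangle})$ for some $\beta_p\in K$ independent of $a$.
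Therefore
$$S^{(N+1)}=\Bigl(1-\sum_{|p|=N}\beta_pX^{\tilde Bp}\Bigr)S^{(N)}$$
works to the next order, and the limit satisfies \eqref{eq:S}.
The ratio of two solutions commutes with all $X_i$, so it equals $1$ by \eqref{eq:Y-X}.
\end{proof}

The next lemma says that the series $S$ of two adjacent seeds differ only by factors involving one variable.

\begin{lemma}
\label{lem:factorization}
Let $t'=\mu_kt$.
There is an element $T\in\hU_k$, equal to $1$ plus terms in lower rows, such that
$$S=E_kT\quad\text{in the seed $t$},\qquad S'=E'_kT\quad\text{in the seed $t'$}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top-row}, the top row of $I^{-e_i}$ is $M_{-e_i}$.
Let $F(Y)$ be the top row of $S$.
Taking top rows in $SI^{-e_k}=X_k^{-1}S$ gives $F(Y)P(uY)=F(u^2Y)$.
Thus $F=E$, and $T=E^{-1}S$ has top row $1$.

For mutable $i\neq k$, the variable $X_i$ commutes with $E$.
Hence $TI^{-e_i}=X_i^{-1}T$.
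Decompose into rows:
$$T=\sum_pT_p,\qquad I^{-e_i}=X_i^{-1}+\sum_{p\neq0}I_{i,p}.$$
Here $p\in\NN^n$ has $p_k=0$, the term $T_p$ lies in the row of $\tilde Bp$, and $I_{i,p}$ lies in the row of $-e_i+\tilde Bp$.
Each $I_{i,p}$ belongs to $\UU_k$, by Theorem~\ref{th:laurent}.
Using \eqref{eq:Y-X}, we get
\begin{equation}
\label{eq:recursion}
(v^{2d_ip_i}-1)\,T_p=\sum_{p'+p''=p,\ p''\neq0}T_{p'}\,I_{i,p''}\,X_i .
\end{equation}
For $p\neq0$, choose $i$ with $p_i>0$.
Then \eqref{eq:recursion} determines $T_p$ from the $T_{p'}$ with $|p'|<|p|$.
By induction, every $T_p$ is a finite $K$-linear combination of the $M_a$.
So $T\in\hU_k$.

For $i\neq k$, the cluster monomial $I^{-e_i}$ belongs to both $t[1]$ and $t'[1]$.
By (F2), it is pointed at $\phi_k(-e_i)=-e_i$ in $t'$.
Hence it is also the element $I^{-e_i}$ attached to $t'$.
Therefore $(E'_k)^{-1}S'$ satisfies the same recursion \eqref{eq:recursion} with the same top row, and so it equals $T$.
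\end{proof}

\section{Proof of Theorem~\ref{th:main}-III. Triangularity}
\label{sec:triangularity}

The form of Lusztig's Lemma that we need rests on one observation:
\begin{align}
\label{eq:lusztig}
&\text{for every $f\in K$ there is a unique bar-invariant $g\in R$}\\
\nonumber
&\text{such that $f+g\in v\OO$.}
\end{align}

Fix a seed and a vector $a$.
Applying \eqref{eq:lusztig} to one coefficient at a time, we obtain a series $C_a\in\hT$ that is pointed at $a$, has bar-invariant coefficients in $R$, and satisfies $SC_a\equiv X^a$.
This series is unique even in the larger ring $\hT_k$:
\begin{align}
\label{eq:unique}
&\text{if $z\in\hT_k$ has bar-invariant coefficients in $R$}\\
\nonumber
&\text{and $Sz\equiv0$, then $z=0$.}
\end{align}
Indeed, if $z\neq0$, take the maximal exponent in a maximal row of $z$.
Its coefficient in $Sz$ is the same as in $z$, so it vanishes by \eqref{eq:lusztig}, a contradiction.

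The following lemma is the only place where the existence proof uses \eqref{eq:tempered}.

\begin{lemma}
\label{lem:compatible}
Suppose that the exchange polynomials are tempered, and let $a$ be a tropical point.
Then the series $C_{a^t}$, formed in all seeds $t$, constitute a compatible family.
\end{lemma}

\begin{proof}
Fix $t$ and $k$, and let $T$ be as in Lemma~\ref{lem:factorization}.
Since $T$ is $1$ plus lower rows, we can apply \eqref{eq:lusztig} row by row in the basis $\{M_c\}$.
This produces $z=M_a+\sum_cg_cM_c\in\hU_k$, with bar-invariant $g_c\in R$ supported in lower rows, such that
$$Tz=M_a+\sum_cf_cM_c,\qquad f_c\in v\OO .$$
Only finitely many coefficients have to be chosen in each row, because $T\in\hU_k$.

By \eqref{eq:tempered}, we have $h_iu^i\in v\OO$ for $1\leq i\leq r$.
So \eqref{eq:epsilon} gives $\epsilon_s\in v\OO$ for all $s\geq1$.
By Lemma~\ref{lem:rank-one}(4), $EM_c\equiv X^c$ for every $c$.
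Hence $Sz=E(Tz)\equiv X^a$.
The coefficients of $z$ are bar-invariant, since those of the $M_c$ are.
By \eqref{eq:unique}, $z=C_{a^t}$.

The definition of $z$ involves only $T$ and the basis $\{M_c\}$, which are shared by $t$ and $\mu_kt$.
The polynomial $P'_k$ is also tempered.
So the same argument shows that $z=C_{a^{\mu_kt}}$ in the seed $\mu_kt$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}.

\smallskip
\noindent{\bf Existence.}
Assume \eqref{eq:tempered}.
By Lemma~\ref{lem:compatible} and Proposition~\ref{pr:families}, the $C_a$ form an $R$-basis of $\UU$ that contains all cluster monomials.
They satisfy \eqref{eq:C1} and \eqref{eq:characterization} by construction, and \eqref{eq:unique} shows that \eqref{eq:characterization} determines them.

It remains to check \eqref{eq:C2}.
For $i\in[1,n]$ and $p\in\NN^n$, we have
$$v^{-\Lambda(a,e_i)}X^{a+\tilde Bp}X_i=v^{d_ip_i}X^{a+e_i+\tilde Bp}.$$
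So the element $z=v^{-\Lambda(a,e_i)}C_aX_i$ is pointed at $a+e_i$, and $Sz\equiv X^{a+e_i}$.
Write $z=C_{a+e_i}+\sum_{c\prec a+e_i}g_cC_c$ with $g_c\in R$.
Then $\sum_cg_cSC_c\equiv0$.
Each $SC_c$ is pointed at $c$ and has coefficients in $\OO$.
By descending induction on $c$, we get $g_c\in R\cap v\OO=vA[v]$.

\smallskip
\noindent{\bf Necessity.}
Let $\{D_a\}$ be a common triangular basis, and fix a seed and an index $k$.
By Lemma~\ref{lem:top-row}, the top row of $D_a$ is $M_a$.
Apply \eqref{eq:C2} with $a=-e_k$ and $i=k$, and keep only the row of $0$.
On the left we get $M_{-e_k}X_k=P(uY)$.
Since $M_{sb}=Y^s$, we conclude that $h_su^s\in vA[v]$ for all $s\geq1$.
As $h_s$ is bar-invariant, this means that $\deg h_s<d_ks$.
The same argument in the mutated seed gives $\deg h_s<d_k(r_k-s)$ for $s<r_k$.
This is \eqref{eq:tempered}.

\smallskip
\noindent{\bf Uniqueness.}
Let $\{D_a\}$ be any common triangular basis.
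By Proposition~\ref{pr:families}, it contains all cluster monomials.
Fix a seed.
For $a\in\ZZ^m$, put $a_+=\sum_{i\leq n}[a_i]_+e_i$ and $w=a-a_+$, and set
$$N_a=v^{-\Lambda(w,a_+)}I^wX^{a_+}.$$
Here $I^w=D_w$.
Repeated use of \eqref{eq:C2} gives
$$N_a\in D_a+\sum_{c\prec a}vA[v]\,D_c ,$$
because at each step a lower term only acquires an extra factor $v^{d_ip_i}$ with $p_i\geq0$.
The same holds with $C$ in place of $D$.
Hence the transition matrix between the two bases is unitriangular, with off-diagonal entries in $vA[v]$.
These entries are bar-invariant by \eqref{eq:C1}, so they vanish.
This completes the proof of Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Specialize the universal coefficients to the given $h_{k,s}$, fixing $A$ and $v$.
This homomorphism commutes with the bar-involution.
For every seed and every $k$, it sends the universal $M_a$ to $M_a$.
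So it takes each universal $C_a$ to a compatible family that is pointed at $a$ and has bar-invariant coefficients in $R$.
Now apply Proposition~\ref{pr:families}.
\end{proof}

\section{Example: two quadratic exchange polynomials}
\label{sec:example}

We illustrate the dependence on the coefficients with the following seed:
\begin{itemize}
\item
$m=n=2$, $d_1=d_2=d$, and $u=v^d$.
\item
$\tilde B=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $\Lambda=d\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.
\item
$P_1(z)=1+hz+z^2$ and $P_2(z)=1+h'z+z^2$.
\end{itemize}
The matrix $\tilde B^\circ$ is of type $A_1^{(1)}$.
By Theorem~\ref{th:main}, a common triangular basis exists exactly when $\deg h<d$ and $\deg h'<d$.
We assume that these inequalities hold, and put
$$Z=X^{(1,-1)}+h'X^{(0,-1)}+X^{(-1,-1)}+hX^{(-1,0)}+X^{(-1,1)}.$$

\begin{proposition}
\label{pr:example}
We have $C_{(1,-1)}=Z+g$, where $g\in R$ is the bar-invariant element such that $g-v^dhh'\in vA[v]$.
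\end{proposition}

\begin{proof}
We may take $t[1]=\mu_2\mu_1t$.
Two applications of Lemma~\ref{lem:rank-one}(1) then give $S=E_2E_1$.
In direction $1$, we have $Z=M_{(1,-1)}+h'M_{(0,-1)}+M_{(-1,-1)}$.
Let $\epsilon_s$ be the coefficients of $E_1$, with $\epsilon_{-1}=0$.
By Lemma~\ref{lem:rank-one}(4),
$$E_1(Z+g)=\sum_{s\geq0}\Bigl(u^s\epsilon_s\bigl(X^{(1,s-1)}+X^{(-1,s-1)}\bigr)+(h'\epsilon_s+g\epsilon_{s-1})X^{(0,s-1)}\Bigr).$$
The term $s=0$ is the element $M_{(1,-1)}$ for direction $2$.
Each monomial with $s\geq1$ is itself an element $M_c$ for direction $2$, and its coefficient lies in $v\OO$.
Indeed, \eqref{eq:epsilon} gives
$$h'\epsilon_s+g\epsilon_{s-1}=(g-uhh')\epsilon_{s-1}-u^2h'\epsilon_{s-2}+u^{2s}h'\epsilon_s .$$
Multiplying by $E_2$, we get $S(Z+g)\equiv X^{(1,-1)}$.
The claim follows from \eqref{eq:characterization}.
\end{proof}

For the universal seed we have $g=0$, so the basis of Theorem~\ref{th:universal} always contains $Z$.
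It therefore differs from the common triangular basis whenever $\deg(hh')\geq d$.

\begin{remark}
Take $A=\ZZ$, $d=4$ and $h=h'=v^2+v^{-2}$, so that $g=1$.
Our torus embeds into that of \cite[Section~6]{bz-triangular} by doubling all exponents.
The element $X_\delta$ of that paper equals $X^{(1,-1)}+X^{(-1,-1)}+X^{(-1,1)}$, and the embedding takes $Z$ to $X_\delta^2-2$.
Thus Theorem~\ref{th:main} yields the Chebyshev polynomial of the second kind $X_\delta^2-1$, in agreement with \cite[Proposition~6.1]{bz-triangular}.
Theorem~\ref{th:universal} yields the one of the first kind.
\end{remark}

\end{document}
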